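\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Jc}{\mathcal J}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Fourier's law and its failure\\ for the harmonic crystal with dilute reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat current across a pinned harmonic crystal of side $N$ whose self-consistent reservoirs, or velocity flips, occupy only a subset $S$ of the sites. When $S$ is a sublattice, we prove that Fourier's law is equivalent to a geometric control condition. If this condition fails, the conductivity grows like $N^{1/2}$, up to a logarithm, although the crystal is pinned and the noise has positive density. This happens for $S=(L\Z)^d$ whenever $d,L\geq2$, and is caused by Bloch waves that vanish on $S$. We also prove Fourier's law for the chain with arbitrary bounded couplings, as predicted by Bonetto, Lebowitz and Lukkarinen, and in every dimension for randomly placed reservoirs of any positive density.
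\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider stationary heat conduction for the system
\begin{equation}\label{model}
dq_x=p_x\,dt,\qquad dp_x=-(Kq)_x\,dt-\gamma_xp_x\,dt+\sqrt{2\gamma_xT_x}\,dW_x,\qquad x\in\Lambda .
\end{equation}
Here $d\ge1$, $N\geq4$, and $\Lambda=\{1,\dots,N\}\times(\Z/N\Z)^{d-1}$ is identified as a set with $\{1,\dots,N\}^d$. The $W_x$ are independent Brownian motions, and $K=-\Delta+\nu^2$, with $q=0$ on the layers $x_1=0$ and $x_1=N+1$. We write $x=(x_1,x')$, denote the faces by $F_L=\{x_1=1\}$ and $F_R=\{x_1=N\}$, and write $\la\cdot\ra$ for the stationary expectation. Our assumptions are the following.

\smallskip
\noindent{\bf A1.} The crystal is pinned: $\nu>0$.

\noindent{\bf A2.} For a fixed $\gamma>0$, we have $0\le\gamma_x\le\gamma$ on $\Lambda$ and $\gamma_x=\gamma$ on $F_L\cup F_R$. We set $D=\{\gamma_x>0\}$.

\noindent{\bf A3.} We have $T_x=T_L$ on $F_L$ and $T_x=T_R$ on $F_R$, with $T_L\ne T_R$ nonnegative. At the other sites of $D$ the temperature is \emph{self-consistent}: $T_x=\la p_x^2\ra$.
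\smallskip

The inner reservoirs thus exchange no energy with the crystal on average. They were introduced by Bolsterli, Rich and Visscher \cite{BRV} as a model for phonon scattering. The current and the conductivity are
$$
J_N=\gamma\sum_{x\in F_L}\big(T_L-\la p_x^2\ra\big),\qquad \kappa_N=\frac{J_N}{N^{d-2}(T_L-T_R)} .
$$
In the main examples, $\gamma_x=\gamma\one_S(x)$ away from the faces, for a set $S\subset\Z^d$.

\smallskip
\noindent{\bf E1. Reservoirs everywhere:} $S=\Z^d$.

\noindent{\bf E2. Lattices:} $S$ is a subgroup of $\Z^d$ of finite index $1/\rho$. In this case $N$ is always taken such that $N\Z^d\subset S$.

\noindent{\bf E3. Random sets:} the sites belong to $S$ independently, with probability $\rho\in(0,1]$.
\smallskip

We address two questions.

\noindent$\bullet$ {\bf P1} Does Fourier's law hold, that is, does $\kappa_N$ have a finite positive limit?

\noindent$\bullet$ {\bf P2} If not, how fast does $\kappa_N$ grow?

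\medskip
Without inner reservoirs, conduction is ballistic \cite{RLL}; see \cite{BLRB} for background. In case {\bf E1}, Bonetto, Lebowitz and Lukkarinen \cite{BLL} proved that $\kappa_N\to\kappa_*/\gamma$, where
\begin{equation}\label{kstar}
\kappa_*=\int_{[0,2\pi]^{d-1}}\frac{(2\pi)^{1-d}\,dk'}{2+m^2+m\sqrt{4+m^2}},\qquad m^2=\nu^2+\sum_{j\ge2}(2-2\cos k_j).
\end{equation}
Section 6 of \cite{BLL} turns to couplings that vary with the site and may vanish. It argues that the conductivity of the chain is inversely proportional to the average coupling. The authors point out that the explicit solution is then lost, and with it their proofs of existence, uniqueness and local equilibrium. We know of no later proof, and of no answer to {\bf P1} for dilute reservoirs in dimension $d\ge2$. Extensions to anharmonic or disordered crystals and to velocity flips \cite{BLLO,DVL,BKLL} keep the noise at every site.

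For harmonic crystals with momentum conserving noise, the conductivity diverges in unpinned systems of dimension at most two, and pinning makes it finite \cite{BBO}. One might therefore expect {\bf A1} and a positive density of reservoirs to ensure Fourier's law. We show that they do not.

The closest mechanism we know appears in the physics literature on fermions \cite{WFR,HWRF}. There, a translation invariant noise acts on extended quasi-particles, its scattering rate has nodes, and a L\'evy walk argument gives the dynamical exponent $3/2$. This exponent corresponds to $\kappa_N\approx N^{1/2}$. In \eqref{model} the noise acts on single sites, and the long-lived modes are created by the geometry of $S$. They are lattice analogues of the waves responsible for the anomalous transmission of X-rays, known as the Borrmann effect \cite{BC}.

\section{Overview of the paper}

\subsection{Some definitions}
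The next condition is named after its analogue for the wave equation \cite{RT,BLR}, with lattice paths in place of rays.

\begin{deft}
A set $S\subset\Z^d$ satisfies the Geometric Control Condition (GCC) if it meets every nearest neighbour path along which $x_1$ is unbounded.
\end{deft}

For a lattice $S$, let $S^\perp=\{h\in(\R/2\pi\Z)^d:\ e^{ih\cdot x}=1\text{ on }S\}$. This group has $1/\rho$ elements, and $\sum_{h\in S^\perp}e^{ih\cdot x}=\rho^{-1}\one_S(x)$.

\begin{deft}
An element $g=(g_1,g')\in S^\perp$ is admissible if $g_1\neq\pi$ and $g'\ne0$.
\end{deft}

\begin{lem}\label{lemgeo}
For a lattice $S$, the following statements are equivalent.
\begin{enumerate}[(a.)]
\item $S$ satisfies GCC.
\item $S^\perp$ has no admissible element.
\item $S=m\Z\times\Z^{d-1}$ for some $m\geq1$, or $S=\{x_1+\sum_{j\in I}x_j\text{ is even}\}$ for some $I\subset\{2,\dots,d\}$.
\end{enumerate}
\end{lem}

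\subsection{Lattices of reservoirs}
Our main result answers {\bf P1} and {\bf P2} in the class {\bf E2}.

\begin{thm}\label{thmlattice}
Let $S$ be a lattice of density $\rho$. The following statements are equivalent.
\begin{enumerate}[(i.)]
\item $S$ satisfies GCC.
\item $\kappa_N\to\kappa_*/(\gamma\rho)$.
\item $\kappa_N$ is bounded.
\end{enumerate}
If they fail, there are $c,C>0$ such that, for $N$ large,
\begin{equation}\label{anom}
cN^{1/2}\le\kappa_N\le CN^{1/2}\log N .
\end{equation}
\end{thm}

Let us explain the exponent. If $g\in S^\perp$, the wave $e^{ik\cdot x}-e^{i(k+g)\cdot x}$ vanishes on $S$. On a hypersurface of wave vectors $k$, its two components have the same frequency, and it propagates without seeing the reservoirs. If $g$ is admissible, it carries energy in the direction $e_1$. At distance $s$ from the hypersurface, the lifetime is of order $s^{-2}$. Hence a proportion $N^{-1/2}$ of all modes crosses the sample.

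We turn this into a proof by means of a unitary scattering matrix. The upper bound rests on an observability inequality that holds outside a subspace of small dimension.

\subsection{Chains and random reservoirs}
The next theorem proves the formula of \cite[Section 6]{BLL} for the current. It makes no assumption on the arrangement of the couplings.

\begin{thm}\label{thmchain}
Let $d=1$ and $\bar\gamma=\sum_{x}\gamma_x$. Uniformly over all $N$ and all couplings satisfying {\bf A2},
$$
J_N=\frac{\kappa_*(T_L-T_R)}{\bar\gamma}\big(1+O(\bar\gamma^{-1/3})\big).
$$
\end{thm}

For $d\ge2$ and small $\rho$, the complement of a random set percolates, so GCC fails. Nevertheless, the anomaly \eqref{anom} disappears.

\begin{thm}\label{thmrandom}
Let $d\ge2$ and let $S$ be as in {\bf E3}. There is a deterministic $\kappa\in(0,\infty)$ such that, almost surely,
$$
\kappa_N\to\kappa\qquad\text{and}\qquad N^{-d}\sum_{x\in D}\Big|T_x-T_L-(T_R-T_L)\frac{x_1}N\Big|\to0 .
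$$
\end{thm}

\subsection{Organization of the paper}
Section \ref{secrem} contains examples, and Section \ref{secprel} reduces the problem to a damped wave equation. In Section \ref{secfourier} we prove Theorem \ref{thmchain} and the implication $(i.)\Rightarrow(ii.)$ of Theorem \ref{thmlattice}. In Section \ref{secanom} we prove \eqref{anom} when GCC fails, which gives $(iii.)\Rightarrow(i.)$ and completes that theorem. Section \ref{secrandom} treats random sets. Lemma \ref{lemgeo} and two lemmas on the dispersion relation are proved in the appendices. The letters $c,C$ denote positive constants independent of $N$.

\section{Remarks and examples}\label{secrem}

\subsection{Density does not decide}
In dimension two, the lattices $\{x_1\text{ even}\}$, $\{x_1+x_2\text{ even}\}$ and $\{x_2\text{ even}\}$ all have density $1/2$. The first two obey Fourier's law, and the third obeys \eqref{anom}. So does $(L\Z)^d$ for all $d,L\ge2$.

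\subsection{Velocity flips}
Replace each inner reservoir by flips $p_x\mapsto-p_x$ at rate $\gamma_x/2$. The bulk dynamics then conserves energy. The stationary second moments satisfy the same linear equations as under {\bf A3}, as observed in \cite{DVL,BKLL}. Our theorems therefore apply to any stationary law of this model with finite second moments.

\subsection{What is not proved}
We do not know for which lattices the logarithm in \eqref{anom} is needed. We do not treat the unpinned crystal, nor do we classify periodic sets that are not lattices.

\section{Preliminary results}\label{secprel}

\subsection{Reduction to an electric network}
Let $\Gamma=\diag(\gamma_x)$. Without noise, \eqref{model} is the damped wave equation $\dot q=p$, $\dot p=-Kq-\Gamma p$. In the variable $z=(K^{1/2}q,p)$ it reads $\dot z=Az$, with
$$
A=A_0-\hat\Gamma,\qquad A_0=\begin{pmatrix}0&K^{1/2}\\-K^{1/2}&0\end{pmatrix},\qquad\hat\Gamma=\diag(0,\Gamma).
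$$
We set $U(t)=e^{tA}$ and $U_0(t)=e^{tA_0}$. The energy satisfies
\begin{equation}\label{energy}
\frac d{dt}\|z\|^2=-2\sum_x\gamma_xp_x^2 .
\end{equation}
An imaginary eigenvalue of $A$ would yield an eigenfunction of $K$ vanishing on $F_L$. Such a function vanishes identically, layer after layer. Hence $U(t)\to0$, and for any temperatures $(T_x)$ the system has a unique stationary law. It is centred Gaussian, and $z$ has covariance
$$
X(T)=\int_0^\infty U(t)\diag(0,2\Gamma T)\,U(t)^*\,dt .
$$
The map $T\mapsto X(T)$ is linear and order preserving, and $X(1)=\mathrm{Id}$.

Let $u_{xy}(t)$ be the value of $p_y(t)$ for the damped solution with data $(q,p)=(0,\delta_x)$. Its Laplace transform is $\mu(K+\mu^2+\mu\Gamma)^{-1}(x,y)$, so $u_{xy}=u_{yx}$. Define the conductances
\begin{equation}\label{cond}
c_{xy}=2\gamma_x\gamma_y\int_0^\infty u_{xy}(t)^2\,dt .
\end{equation}
Then $\gamma_x\la p_x^2\ra=\sum_yc_{xy}T_y$ and $\sum_yc_{xy}=\gamma_x$. This representation goes back to \cite{BLL}, and to \cite{Bu,DP} for electrons.

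\begin{lem}\label{lemnet}
We have $c_{xy}\geq c\,\gamma_x\gamma_ye^{-C|x-y|}$. There is a unique profile satisfying {\bf A3}. It is $T=T_L+(T_R-T_L)a$, where $a:D\to[0,1]$ minimizes
$$
\Ec(a)=\frac12\sum_{x,y}c_{xy}(a_x-a_y)^2\qquad\text{subject to } a|_{F_L}=0,\ a|_{F_R}=1 .
$$
The minimum $\Cc_N$ equals $N^{d-2}\kappa_N$.
\end{lem}

\begin{proof}
The matrix $K+1+\Gamma$ is a diagonal matrix with entries in $(2d,b]$, where $b=2d+\nu^2+1+\gamma$, minus the adjacency matrix. Keeping one shortest path in its Neumann series gives $\int_0^\infty e^{-t}u_{xy}\,dt\ge b^{-|x-y|_1-1}$. The first claim follows by the Cauchy--Schwarz inequality. In particular, the network is connected.

Self-consistency reads $\sum_yc_{xy}(T_x-T_y)=0$ at inner sites, which is the Euler--Lagrange equation of $\Ec$. Summation by parts gives $J_N=(T_L-T_R)\Cc_N$.
\end{proof}

Let $G_\omega=(K-\omega^2-i\omega\Gamma)^{-1}$. Plancherel's theorem gives
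\begin{equation}\label{planch}
\la q_x^2\ra=\frac2\pi\int_0^\infty\sum_y\gamma_yT_y|G_\omega(x,y)|^2\,d\omega,\qquad
c_{xy}=\frac{2\gamma_x\gamma_y}\pi\int_0^\infty\omega^2|G_\omega(x,y)|^2\,d\omega .
\end{equation}

\subsection{Propagation and observability}
We shall also use the damped equation on boxes, on the torus and on $\Z^d$. In all cases $K$ has diagonal entries $2d+\nu^2$ and entries $-1$ on bonds. In the variables $(q,p)$, the generator has range one and norm at most some $C_0=C_0(d,\nu,\gamma)$.

\begin{lem}\label{lemspeed}
Suppose that two such systems have the same sites, bonds and couplings within distance $R\in\mathbb N$ of the support of the data. Then, for $0\le t\le R/(2eC_0)$, the two solutions $(q,p)$ differ in $\ell^2$ by at most $2^{1-R}\|(q,p)(0)\|$.
\end{lem}

\begin{proof}
The two exponential series agree up to order $R$, and $(C_0t)^n/n!\le2^{-n}$ for $n>R$.
\end{proof}

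When $\Gamma=\gamma\one_D$, let $\Pi$ be the projection onto the coordinates $(p_x)_{x\in D}$, and set
$$
W_\tau=\frac1\tau\int_0^\tau U_0(t)^*\,\Pi\,U_0(t)\,dt .
$$
The following comparison between free and damped waves is due to Haraux \cite{Ha}.

\begin{lem}\label{lemobs}
For $\tau\ge1$, we have $\|U(\tau)z\|^2\le\|z\|^2-\frac c\tau(W_\tau z,z)$, with $c=c(\gamma)$.
\end{lem}

\begin{proof}
Duhamel's formula $U_0(t)z=U(t)z+\gamma\int_0^tU_0(t-s)\Pi U(s)z\,ds$ gives
$$\|\Pi U_0z\|_{L^2(0,\tau)}\le(1+\gamma\tau)\|\Pi Uz\|_{L^2(0,\tau)}.$$
We conclude by integrating \eqref{energy}.
\end{proof}

\section{Fourier's law under geometric control}\label{secfourier}

We use a balance identity from \cite{BLL}. In place of local equilibrium, we estimate its boundary terms by the current itself.

\begin{prop}\label{propbal}
Assume that $\gamma_x+\gamma_{x+e_1}=\sigma(x_1)$ for $2\le x_1\le N-2$, and set $\eps=N^{1-d}\Cc_N$. Then, for $x\in F_L$,
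$$
\eps\sum_{n=2}^{N-2}\sigma(n)=K^{-1}(x,x)+O(\eps^{1/3}).
$$
\end{prop}

\begin{proof}
Note that $\eps\le\gamma$. We work with the profile $T=1-a$, for which $J_N=\Cc_N$. Stationarity of $q_xq_{x+e_1}$ allows us to set
$$
j_x=\la q_xp_{x+e_1}\ra=-\la q_{x+e_1}p_x\ra .
$$
Let $\chi=\one_{x_1\le n}$, with $1\le n<N$. Stationarity of $\|\chi p\|^2+(\chi q,K\chi q)$, together with {\bf A3}, gives $\sum_{x_1=n}j_x=\Cc_N$.

Next, let $(Vq)_x=q_{x-e_1}-q_{x+e_1}$. This operator is antisymmetric and commutes with the transverse part of $K$. A telescoping sum gives $(Kq,Vq)=\sum_{F_R}q_x^2-\sum_{F_L}q_x^2$. Stationarity of $(p,Vq)$ therefore yields
\begin{equation}\label{balance}
\sum_{x_1\le N-1}(\gamma_x+\gamma_{x+e_1})j_x=\sum_{F_L}\la q_x^2\ra-\sum_{F_R}\la q_x^2\ra .
\end{equation}

On the cold face, $\gamma\sum_{F_R}\la p_x^2\ra=\eps N^{d-1}$. Since $\la q_x^2\ra\le\nu^{-2}$ everywhere, we get
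$$\sum_{x_1=N-1}|j_x|\le C\eps^{1/2}N^{d-1}.$$
For $\omega\le\nu/2$ we have $\|G_\omega\|\le(\nu^2-\omega^2)^{-1}$. Splitting the first integral in \eqref{planch} at $\delta\le\nu/2$ gives, for $x\in F_R$,
$$
\la q_x^2\ra\le\delta^{-2}\la p_x^2\ra+C\delta .
$$
With $\delta=c\eps^{1/3}$, this gives $\sum_{F_R}\la q_x^2\ra\le C\eps^{1/3}N^{d-1}$.

For the complementary profile $T=a$, the cold face is $F_L$, the currents are $-j_x$, and the variance of $q_x$ is $K^{-1}(x,x)-\la q_x^2\ra$. The same argument thus controls $\sum_{x_1=1}|j_x|$ and $\sum_{F_L}(K^{-1}(x,x)-\la q_x^2\ra)$. Inserting these four bounds in \eqref{balance} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchain} and of $(i.)\Rightarrow(ii.)$]
On the half-line, the Dirichlet Green function of $-\Delta+m^2$ at the first site is $2/(2+m^2+m\sqrt{4+m^2})$. On $\{1,\dots,N\}$ it differs from this by $O(e^{-cN})$. A transverse Fourier transform then shows that $K^{-1}(x,x)\to2\kappa_*$ on $F_L$.

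If $d=1$, Proposition \ref{propbal} always applies, with $\sum\sigma(n)=2\bar\gamma+O(1)$. It gives first $\eps=O(1/\bar\gamma)$. Since $\bar\gamma\le\gamma N$, it then gives $\eps\bar\gamma=\kappa_*+O(\bar\gamma^{-1/3})$.

If $S$ is a lattice satisfying GCC, then $\one_S(x)+\one_S(x+e_1)$ depends only on $x_1$, by Lemma \ref{lemgeo}$(c.)$. Moreover $\sum\sigma(n)=2\gamma\rho N+O(1)$. Hence $\eps\to0$ and $\kappa_N=N\eps\to\kappa_*/(\gamma\rho)$.
\end{proof}

\section{Anomalous conduction without geometric control}\label{secanom}

In this section, $S$ is a lattice for which GCC fails. The symbol of $K$ is
$$
\lambda(k)=\nu^2+\sum_{j=1}^d(2-2\cos k_j).
$$
Note that $S^\perp\subset(2\pi/N)\Z^d$. The next two lemmas are proved in Appendix \ref{appres}.

\begin{lem}\label{lembragg}
There are an admissible $g\in S^\perp$, a smooth hypersurface $\Bc\subset\R^d$ and a point $k^0\in\Bc$ such that
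\begin{itemize}
\item $\lambda(k+g)=\lambda(k)$ on $\Bc$;
\item $\lambda(k^0+h)\ne\lambda(k^0)$ for $h\in S^\perp\setminus\{0,g\}$;
\item $\sin k_1^0+\sin(k_1^0+g_1)>0$.
\end{itemize}
\end{lem}

\begin{lem}\label{lemmeas}
For $h\ne0$ in $(\R/2\pi\Z)^d$ and $0<\delta\le1/10$, the set $\{k\in[0,2\pi]^d:|\lambda(k+h)-\lambda(k)|\le\delta\}$ has measure at most $C_h\,\delta\log(1/\delta)$.
\end{lem}

\subsection{Proof of the lower bound}

\noindent\emph{Step 1: the scattering matrix.}
For $\omega>0$, define $\Sigma_\omega=\mathrm{Id}+2i\omega\gamma\one_DG_\omega$ on $\ell^2(D)$. Given $\alpha\in\ell^2(D)$, let $w=G_\omega\alpha$. Then
\begin{equation}\label{inout}
\alpha=(K-\omega^2-i\omega\Gamma)w,\qquad\beta:=\Sigma_\omega\alpha=(K-\omega^2+i\omega\Gamma)w .
\end{equation}
Since $(K-\omega^2)w$ is supported in $D$, its scalar product with $\Gamma w$ is $\gamma((K-\omega^2)w,w)$, which is real. Thus $\|\beta\|=\|\alpha\|$, and $\Sigma_\omega$ is unitary.

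Let $\Sigma^{RL}_\omega$ be its block from $F_L$ to $F_R$. Keeping in $\Ec$ only the edges that join the two faces, and using \eqref{planch}, we get
\begin{equation}\label{landauer}
\Cc_N\ge\sum_{x\in F_L,\,y\in F_R}c_{xy}=\frac1{2\pi}\int_0^\infty\|\Sigma^{RL}_\omega\|_{HS}^2\,d\omega .
\end{equation}

\noindent\emph{Step 2: waves that almost vanish on $S$.}
With $g$ and $k^0$ from Lemma \ref{lembragg}, set
$$
E(k)=\frac{\lambda(k)+\lambda(k+g)}2,\qquad s(k)=\frac{\lambda(k)-\lambda(k+g)}2 .
$$
Fix a small cube $\Uc$ centred at $k^0$ with the following properties:
\begin{itemize}
\item $\partial_1E=\sin k_1+\sin(k_1+g_1)\ge c$ on $\Uc$;
\item $|\lambda(k+h)-E(k)|\ge c$ on $\Uc$, for $h\in S^\perp\setminus\{0,g\}$;
\item the sets $\{k'+h':h\in S^\perp\}$ are disjoint modulo $2\pi$ for distinct transverse parts $k'$ of points of $\Uc$.
\end{itemize}
For a small $\eta>0$ to be fixed below, let
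$$
\Uc_N=\big\{k\in\Uc:\ k'\in\tfrac{2\pi}N\Z^{d-1},\ |s(k)|\le\eta N^{-1/2}\big\}.
$$
For $k\in\Uc_N$, define on $\Z\times(\Z/N\Z)^{d-1}$
$$
w(x)=e^{ik\cdot x}-e^{i(k+g)\cdot x}+s\sum_{h\in S^\perp\setminus\{0,g\}}\frac{e^{i(k+h)\cdot x}}{\lambda(k+h)-E}.
$$
This function is uniformly bounded, and
\begin{equation}\label{dark}
(-\Delta+\nu^2-E)w=s\sum_{h\in S^\perp}e^{i(k+h)\cdot x}=\frac s\rho\,\one_S(x)\,e^{ik\cdot x},\qquad w=O(|s|)\ \text{ on }S .
\end{equation}
Since $g'\ne0$, the two main terms of $w$ are orthogonal on each layer. Hence
\begin{equation}\label{flux}
\operatorname{Im}\sum_{x'}\overline{w(N,x')}\,w(N+1,x')=N^{d-1}\big(\partial_1E(k)+O(|s|)\big).
\end{equation}

\noindent\emph{Step 3: these waves are transmitted.}
Restrict $w$ to $\Lambda$, take $\omega=E(k)^{1/2}$, and define $\alpha,\beta$ by the two expressions in \eqref{inout}. The Dirichlet condition adds the terms $w(0,\cdot)$ on $F_L$ and $w(N+1,\cdot)$ on $F_R$ to the right-hand side of \eqref{dark}. So $\alpha$ is supported in $D$, and $\beta=\Sigma_\omega\alpha$.

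Split $\alpha=\alpha_L+\alpha_R+\alpha_{\rm in}$ according to $F_L$, $F_R$ and the inner sites, and split $\beta$ likewise. By \eqref{dark},
\begin{gather*}
\alpha_R=w(N+1,\cdot)-i\omega\gamma w(N,\cdot)+O(|s|),\qquad \beta_R=w(N+1,\cdot)+i\omega\gamma w(N,\cdot)+O(|s|),\\
\|\alpha_{\rm in}\|\le C|s|N^{d/2}\le C\eta N^{(d-1)/2}.
\end{gather*}
By \eqref{flux}, $\|\beta_R\|^2-\|\alpha_R\|^2\ge cN^{d-1}$ for $N$ large. The norms of $\alpha_L,\alpha_R,\beta_R$ are $O(N^{(d-1)/2})$. As $\Sigma_\omega$ is unitary, we deduce
$$
\|\Sigma^{RL}_\omega\alpha_L\|\ge\|\beta_R\|-\|\alpha_R\|-\|\alpha_{\rm in}\|\ge(c-C\eta)N^{(d-1)/2}.
$$
We fix $\eta$ so that $c-C\eta>0$. Then $\alpha_L\neq0$ and $\|\Sigma^{RL}_\omega\alpha_L\|\ge c\|\alpha_L\|$.

\smallskip
\noindent\emph{Step 4: counting.}
Let $n(\omega)$ be the number of $k\in\Uc_N$ with $E(k)=\omega^2$. These points have distinct transverse parts, because $\partial_1E>0$. The corresponding vectors $\alpha_L$ therefore have disjoint transverse Fourier supports. It follows that $\|\Sigma_\omega^{RL}\|_{HS}^2\ge c\,n(\omega)$. Changing variables from $\omega$ to $k_1$ in \eqref{landauer} gives
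$$
\Cc_N\ge c\sum_{k'}\big|\{k_1:(k_1,k')\in\Uc_N\}\big| .
$$
The function $s$ is Lipschitz and vanishes on $\Bc$. Hence $|s|\le\frac\eta2N^{-1/2}$ on a tube around a piece of $\Bc$ near $k^0$, whose volume is at least $cN^{-1/2}$. Rounding $k'$ to the grid moves a point by $O(1/N)$, and so sends this tube into $\Uc_N$. The last sum is thus at least $cN^{d-1}N^{-1/2}$, which proves $\kappa_N\ge cN^{1/2}$.\qed

\subsection{Proof of the upper bound}
We start with an inequality of Green--Kubo type.

\begin{lem}\label{lemGK}
We have $\displaystyle\Cc_N\le CN^{-2}\int_0^N\|U(t)\|_{HS}^2\,dt$.
\end{lem}

\begin{proof}
Use the test function $a_x=(x_1-1)/(N-1)$. Set $\ba=\diag(a,a)$, $\Jc=[A_0,\ba]$ and $Y=X(a)-\ba$. Then $\|Y\|\le1$ and $\Ec(a)=-\tr(\hat\Gamma\ba Y)$. We have
$$
AX+XA^*=-2\hat\Gamma\ba,\qquad A\ba+\ba A^*=\Jc-2\hat\Gamma\ba,\qquad A^*\ba+\ba A=-\Jc-2\hat\Gamma\ba .
$$
Hence $AY+YA^*=-\Jc$, and
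$$
2\Ec(a)=\tr\big((A^*\ba+\ba A+\Jc)Y\big)=-\tr(\ba\Jc)+\tr(\Jc Y)=\tr(\Jc Y).
$$
The equation for $Y$ also gives $Y=\int_0^NU(t)\Jc U(t)^*dt+U(N)YU(N)^*$. Finally,
$$[K^{1/2},a]=\int_0^\infty e^{-tK^{1/2}}[K,a]\,e^{-tK^{1/2}}\,dt,$$
so $\|\Jc\|\le\|[K,a]\|/(2\nu)\le C/N$. Therefore
$$
\Ec(a)\le CN^{-2}\int_0^N\|U(t)\|_{HS}^2\,dt+CN^{-1}\|U(N)\|_{HS}^2 .
$$
The second term is controlled by the first, since $\|U(t)\|_{HS}$ is nonincreasing.
\end{proof}

\begin{lem}\label{lemcodim}
There are $\tau_0,C_1$ such that, for $N$ large and $\tau_0\le\tau\le N^{1/2}$, we have $(W_\tau z,z)\ge\frac\rho8\|z\|^2$ on a subspace of codimension at most $C_1N^d\tau^{-1}\log N$.
\end{lem}

\begin{proof}
We complexify, and work first on the torus $(\Z/N\Z)^d$, with observation on $S$. Let $\varphi_k=N^{-d/2}e^{ik\cdot x}$. The vectors $(\varphi_k,\pm i\varphi_k)/\sqrt2$ form an orthonormal eigenbasis of $A_0$, with frequencies $\pm\lambda(k)^{1/2}$.

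In this basis, an entry of $\Pi$ has modulus $\rho/2$ if the two wave vectors differ by an element of $S^\perp$, and vanishes otherwise. So each row has $2/\rho$ nonzero entries. Time averaging leaves the diagonal unchanged. It multiplies an entry with frequency difference $\omega$ by a factor of modulus at most $2/(\tau|\omega|)$.

Set $\delta=8/(\rho\tau)$, which is at most $2\nu$ if $\tau_0$ is large. Call $k$ good if $|\lambda(k+h)^{1/2}-\lambda(k)^{1/2}|\ge\delta$ for all $h\in S^\perp\setminus\{0\}$. In a row with good $k$, the off-diagonal entries of $W_\tau$ have total modulus at most $2/(\tau\delta)=\rho/4$. Hence $W_\tau\ge\rho/4$ on the span of the good modes. By Lemma \ref{lemmeas}, and since $\lambda$ varies by $O(1/N)$ on a cell of the grid, at most $CN^d\tau^{-1}\log N$ wave vectors are not good.

Now require in addition that $(q,p)$ vanish within distance $CN^{1/2}$ of $F_L\cup F_R$. This costs a codimension $CN^{d-1/2}\le CN^d/\tau$. Such data have the same energy on the torus and on $\Lambda$. By Lemma \ref{lemspeed}, their two free evolutions differ by $O(e^{-c\sqrt N})\|z\|$ up to time $\tau$. Since $D\supset S\cap\Lambda$, the lemma follows.
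\end{proof}

Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values, and let $m$ be the codimension in Lemma \ref{lemcodim}. By Lemma \ref{lemobs} and the min-max principle, $\sigma_{m+1}(U(\tau))^2\le1-c/\tau$.

We recall Horn's inequality \cite{Ho}: $\prod_{i\le j}\sigma_i(PQ)\le\prod_{i\le j}\sigma_i(P)\sigma_i(Q)$ for square matrices $P,Q$. For $j\ge2m$ it gives
$$
\sigma_j(U(n\tau))^{2j}\le(1-c/\tau)^{n(j-m)}\le(1-c/\tau)^{nj/2}.
$$
As $\sigma_j(U(t))$ is nonincreasing in $t$, we obtain $\int_0^\infty\sigma_j(U(t))^2\,dt\le C\tau^2$.

Set $j_*=2C_1N^{d-1/2}\log N$. For $j\ge j_*$, we apply this bound with $\tau=\max(\tau_0,\,2C_1N^d\log N/j)$, which is at most $N^{1/2}$. For $j<j_*$, we use $\sigma_j\le1$. Thus
$$
\int_0^N\|U(t)\|_{HS}^2\,dt\le Nj_*+CN^d+C\,\frac{N^{2d}\log^2N}{j_*}\le CN^{d+1/2}\log N .
$$
Lemma \ref{lemGK} yields $\kappa_N\le CN^{1/2}\log N$. This completes the proof of Theorem \ref{thmlattice}.\qed

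\section{Fourier's law for random reservoirs}\label{secrandom}

We now prove Theorem \ref{thmrandom}. In this section, $c^N$ denotes the conductances of $\Lambda$, and $c$ those of $\Z^d$ with $\Gamma=\gamma\one_S$. Both are defined by \eqref{cond} and have row sums at most $\gamma$, by \eqref{energy}.

\subsection{Observability with high probability}
We use the matrix Chernoff bound \cite[Theorem 1.1]{Tr}. Let $Z_i$ be independent $n\times n$ random matrices with $0\le Z_i\le b$ and $\sum\E Z_i\ge\mu\,\mathrm{Id}$. Then $\sum Z_i\ge\frac\mu2\mathrm{Id}$ with probability at least $1-ne^{-\mu/(8b)}$.

\begin{lem}\label{lemdecay}
Let $B$ be a rectangular box with sides at least $\tau\ge\tau_0$, damped on a set containing $S\cap B$. With probability at least $1-2|B|e^{-c\tau^{1/4}}$, we have $\|U(t)\|^2\le Ce^{-ct/\tau^2}$ for all $t\geq0$.
\end{lem}

\begin{proof}
Let $Q_x$ be the operator $W_\tau$ for observation at the single site $x$, so that $W_\tau\ge\sum_x\one_S(x)Q_x$. Free waves satisfy
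$$2\|p\|^2=\|z\|^2+\frac d{dt}(q,p),\qquad |(q,p)|\le\frac{\|z\|^2}{2\nu}.$$
Hence $\sum_xQ_x\ge1/4$ for $\tau\ge2/\nu$.

The spectral measure of $K$ at $\delta_x$ is a convolution of one-dimensional measures. For a side of length $\ell$, the factor has atoms of mass at most $2/(\ell+1)$ at the points $2-2\cos(\pi j/(\ell+1))$. It thus gives mass at most $C(\delta^{1/2}+\ell^{-1})$ to any interval of length $\delta$, and so does the convolution.

Consequently, the spectral measure $\mu_x$ of $-iA_0$ at $(0,\delta_x)$ gives mass at most $C\tau^{-1/2}$ to intervals of length $1/\tau$. Then
$$
\|Q_x\|^2\le\|Q_x\|_{HS}^2=\iint\Big|\frac1\tau\int_0^\tau e^{it(\omega-\omega')}dt\Big|^2d\mu_x(\omega)\,d\mu_x(\omega')\le C\tau^{-1/2}.
$$
The Chernoff bound gives $W_\tau\ge\rho/8$ with the stated probability. We conclude by iterating Lemma \ref{lemobs}.
\end{proof}

\begin{lem}\label{lemlocal}
Consider the system on $\Z^d$, or on $\Lambda$ with $N\ge2R+2$, with conductances $c^\sharp$. Let $B_x$ be the box of its sites within sup-distance $R$ of $x$, with the inherited couplings. Then
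$$
\E\sum_y|c^\sharp_{xy}-c^{B_x}_{xy}|\le Ce^{-cR^{1/12}}.
$$
\end{lem}

\begin{proof}
We may assume that $R$ is large. Let $t_R=R/(2eC_0)$. By Lemma \ref{lemspeed}, the contributions of $[0,t_R]$ to the two conductances differ in total by at most $CR2^{-R}$.

Apply Lemma \ref{lemdecay} with $\tau=R^{1/3}$. Outside an event of probability $Ce^{-cR^{1/12}}$, the solution in $B_x$ with data $(0,\delta_x)$ has energy at most $Ce^{-cR^{1/3}}$ at time $t_R$. By Lemma \ref{lemspeed}, so does the other solution. By \eqref{energy}, this bounds the contributions of $[t_R,\infty)$. On the exceptional event, the sum is at most $2\gamma$.
\end{proof}

In particular, $\E\sum_yc_{0y}|y|^n<\infty$ for every $n$.

From now on, $R=\lfloor N^{1/4}\rfloor$ and $\Lambda^\circ=\{x:R+1<x_j<N-R\text{ for all }j\}$. For $x\in\Lambda^\circ$, the box $B_x$ and its couplings are the same in $\Lambda$ and in $\Z^d$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for $N$ large,
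\begin{equation}\label{compare}
\sum_{x\in\Lambda}\sum_{y\notin B_x}c^N_{xy}+\sum_{x\in\Lambda^\circ}\Big(\sum_{y\in B_x}|c^N_{xy}-c_{xy}|+\sum_{y\notin B_x}c_{xy}\Big)\le\frac1N .
\end{equation}

\subsection{Homogenization}
We follow the classical method of correctors and oscillating test functions \cite{JKO}; see \cite{Fa} for resistor networks. The ergodic theorem is used in the following form. If $F$ is integrable, then almost surely $N^{-d}\sum_{x\in\Lambda}\theta(x/N)F(S-x)\to\E F\int\theta$ for all Riemann integrable $\theta$ on $[0,1]^d$.

\smallskip
\noindent\emph{Step 1: the corrector.}
Consider the Hilbert space of functions $\Psi(S,y)$ with $\|\Psi\|^2=\frac12\E\sum_yc_{0y}\Psi(S,y)^2$. Set
$$
\kappa=\inf_{\phi\text{ bounded}}\|y_1+\phi(S-y)-\phi(S)\|^2<\infty .
$$
Let $\Psi$ be the projection of $y_1$ onto the orthogonal complement of the gradients $\phi(S-y)-\phi(S)$, so that $\|\Psi\|^2=\kappa$. Define $f_{xy}=c_{xy}\Psi(S-x,y-x)$.

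Since $\Psi$ is a limit of functions $y_1+\phi(S-y)-\phi(S)$, we have $f_{xy}=-f_{yx}$. Orthogonality and stationarity then give $\E[\phi(S)\sum_yf_{0y}]=0$ for every bounded $\phi$. Thus, almost surely, $\sum_yf_{xy}=0$. Moreover,
\begin{equation}\label{meanflux}
\E\sum_y|f_{0y}|(1+|y|^2)<\infty,\qquad\E\sum_yf_{0y}\,y=2\kappa e_1 .
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality. The transverse components of the mean vanish because the problem is invariant under $y_j\mapsto-y_j$ for $j\ge2$.

\smallskip
\noindent\emph{Step 2: upper bound.}
Test $\Ec$ with $a_x=(x_1-1+\phi(S-x))/(N-1)$ at inner sites. Then $|a_x-a_y|\le CR/N$ for $y\in B_x$. By \eqref{compare}, the $O(RN^{d-1})$ sites outside $\Lambda^\circ$ contribute $O(R^3N^{d-3}+1/N)=o(N^{d-2})$. On $\Lambda^\circ$, we may replace $c^N$ by $c$ at a cost $O(1/N)$. The ergodic theorem, applied along a minimizing sequence of functions $\phi$, gives $\limsup\kappa_N\le\kappa$ almost surely.

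\smallskip
\noindent\emph{Step 3: compactness.}
Now let $a$ be the minimizer of Lemma \ref{lemnet}. Extend it to $\{1,\dots,N\}^d$ by $a_x=a_{\pi(x)}$, where $\pi(x)$ is a nearest point of $D$, at sup-distance $r_x$. Extend it by zero elsewhere.

Let $\bar r(S)$ be the least $r$ such that each of the $2^d$ cubes $\{0\le\pm y_j\le r\text{ for all }j\}$ meets $S$. Then $r_x\le\bar r(S-x)$. Indeed, if $\bar r(S-x)\le(N-1)/2$, one of these cubes, translated to $x$, lies in $\{1,\dots,N\}^d$. Otherwise we use that the faces belong to $D$. We have $\mathbb P(\bar r>r)\le2^d(1-\rho)^{r^d}$. Since $d\ge2$, all exponential moments of $\bar r$ are finite.

For neighbours $x\sim y$ in the cube, Lemma \ref{lemnet} gives $c^N_{\pi(x)\pi(y)}\ge ce^{-Cr_x}$. Also, $\sum_{x:\pi(x)=v}e^{-r_x}\le C$ for every $v$. Hence, with a larger constant $C_2$,
$$\sum_{x\sim y}e^{-C_2r_x}(a_x-a_y)^2\le C\Cc_N.$$
For any subset $\Lambda'$ of the cube, the Cauchy--Schwarz inequality yields
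\begin{equation}\label{BV}
N^{1-d}\sum_{x\in\Lambda'}\sum_{y\sim x}|a_x-a_y|\le C\kappa_N^{1/2}\Big(N^{-d}\sum_{x\in\Lambda'}e^{C_2\bar r(S-x)}\Big)^{1/2}.
\end{equation}
For the whole cube, the left-hand side is at least $1$. So $\liminf\kappa_N>0$, and $\kappa>0$ by Step 2.

Moreover, the step functions $\xi\mapsto a_{\lceil N\xi\rceil}$ are bounded in $BV((0,1)^d)$. Along a subsequence, they converge in $L^1$ to some $\bar a$ with values in $[0,1]$, and $\kappa_N\to\kappa'\le\kappa$. Applying \eqref{BV} to the slabs $\{x_1\le\delta N\}$ and $\{x_1\ge(1-\delta)N\}$, we find, for almost every $\xi_1$,
\begin{equation}\label{trace}
\int\bar a(\xi_1,\xi')\,d\xi'\le C\xi_1^{1/2},\qquad\int\big(1-\bar a(\xi_1,\xi')\big)\,d\xi'\le C(1-\xi_1)^{1/2}.
\end{equation}

\noindent\emph{Step 4: identification of the limit.}
Let $\theta\in C_c^\infty((0,1)^d)$ and $\theta_x=\theta(x/N)$. Since $f$ is antisymmetric and $\sum_yf_{xy}=0$,
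$$
I_N:=\sum_{x,y}\theta_xf_{xy}(a_y-a_x)=-\sum_{x,y}a_xf_{xy}(\theta_y-\theta_x).
$$
Expand $\theta_y-\theta_x$ to first order and use \eqref{meanflux}. The $L^1$ convergence of the bounded functions $a$ and the ergodic theorem give
$$N^{1-d}I_N\to-2\kappa\int\bar a\,\partial_1\theta.$$
To pass to the limit in the product, truncate $\sum_yf_{0y}y$ and approximate $\bar a$ by a continuous function.

For $N$ large, $\theta_x$ is supported in $\Lambda^\circ$. By the Cauchy--Schwarz inequality and \eqref{compare},
$$
I_N^2\le\big(2\Cc_N+O(1/N)\big)\sum_{x,y}\theta_x^2\,c_{xy}\Psi(S-x,y-x)^2 .
$$
The last sum is $N^d(2\kappa\|\theta\|_{L^2}^2+o(1))$. In the limit,
$$\Big|\int\bar a\,\partial_1\theta\Big|^2\le\frac{\kappa'}\kappa\,\|\theta\|_{L^2}^2 .$$
Thus $\partial_1\bar a\in L^2$, with $\|\partial_1\bar a\|_{L^2}^2\le\kappa'/\kappa\le1$. By \eqref{trace}, $\bar a$ has traces $0$ and $1$ on the two faces, so $\int\partial_1\bar a=1$. This forces $\kappa'=\kappa$ and $\bar a=\xi_1$. As this holds for every convergent subsequence, Theorem \ref{thmrandom} is proved.\qed

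\appendix

\section{Reformulation of the geometric condition}

\begin{proof}[Proof of Lemma \ref{lemgeo}]
$(c.)\Rightarrow(a.)$ In the first case, $S$ contains the planes $x_1\in m\Z$. In the second, $S$ contains one end of every bond parallel to $e_1$.

\smallskip
$(a.)\Rightarrow(b.)$ Let $g$ be admissible, with $g_j\ne0$ for some $j\ge2$. We build an unbounded path on which $g\cdot x\notin2\pi\Z$, and which therefore avoids $S$.

If $g_1=0$, take the line $e_j+\Z e_1$. If $g_1=\pm g_j$, start from $e_1$ and alternate the steps $e_1$ and $\mp e_j$. The phases are then $g_1$ and $2g_1$, both nonzero. Otherwise, follow the axis $\Z e_1$, and bypass each of its points $x$ of zero phase through
$$x-e_1,\quad x-e_1+e_j,\quad x+e_j,\quad x+e_1+e_j,\quad x+e_1 .$$
The phases of these points are $-g_1$, $g_j-g_1$, $g_j$, $g_j+g_1$ and $g_1$, all nonzero.

\smallskip
$(b.)\Rightarrow(c.)$ If $h'=0$ for all $h\in S^\perp$, then $S=m\Z\times\Z^{d-1}$. Otherwise $S^\perp$ contains some $g=(\pi,g')$ with $g'\ne0$. As $2g$ is not admissible, $2g'=0$.

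Let $h\in S^\perp$. If $h'=0$, then $h=0$, since $g+h$ is not admissible. If $h'\ne0$, then $h_1=\pi$, and $h=g$ since $h-g$ is not admissible. So $S^\perp=\{0,g\}$, which is the second case of $(c.)$.
\end{proof}

\section{Resonances of the dispersion relation}\label{appres}

For $h\in(\R/2\pi\Z)^d$, set
$$
\Phi_h(k)=\frac{\lambda(k)-\lambda(k+h)}2=\operatorname{Re}\sum_j(e^{ih_j}-1)e^{ik_j}.
$$

\begin{proof}[Proof of Lemma \ref{lembragg}]
Call an element \emph{special} if it has exactly two nonzero coordinates, both equal to $\pi$. By Lemma \ref{lemgeo} we can choose an admissible $g$, and we choose it non-special if possible. Let $\zeta_j=e^{ig_j}-1$ and $I=\{j:\zeta_j\ne0\}$.

We construct a connected analytic hypersurface $\Bc\subset\{\Phi_g=0\}$ on which $k_1$ is not constant and the variables $k_j$, $j\notin I$, are free. We then show that $h\in S^\perp$ and $\Phi_h\equiv0$ on $\Bc$ imply $h\in\{0,g\}$. Such an $h$ necessarily has $h_j=0$ for $j\notin I$.

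\smallskip
\emph{Case 1: $I=\{j\}$.} Then $j\ge2$. Take $\Bc=\{k_j=-g_j/2\}$. The condition $\Phi_h\equiv0$ reads $\cos(h_j-g_j/2)=\cos(g_j/2)$, so $h\in\{0,g\}$.

\smallskip
\emph{Case 2: $I=\{l,j\}$ with $j\ge2$ and $|\zeta_l|=|\zeta_j|$.} After reflecting the $j$-th coordinate if necessary, $g_j=-g_l$. Take $\Bc=\{k_j=k_l+g_l\}$. The condition $\Phi_h\equiv0$ reads
$$
e^{ih_l}+e^{i(h_j+g_l)}=1+e^{ig_l}.
$$
A nonzero complex number is a sum of two unit numbers in at most one way, up to order. So if $g_l\ne\pi$, then $h\in\{0,g\}$. If $g_l=\pi$, then $g$ is special, $1\notin I$ and $h_l=h_j$. A nonzero such $h$ is admissible, hence special by the choice of $g$, hence equal to $g$.

\smallskip
\emph{Case 3: $|I|\ge3$, or $|I|=2$ and the two moduli $|\zeta_j|$ differ.} For $j\in I$, introduce a small local coordinate $y_j$ by
$$\zeta_je^{ik_j}=y_j+i(|\zeta_j|^2-y_j^2)^{1/2}.$$
Take $\Bc=\{\sum_Iy_j=0\}$. Writing $e^{ih_j}-1=(a_j-ib_j)\zeta_j$ with $a_j,b_j$ real, we have
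$$\Phi_h=\sum_{j\in I}\big(a_jy_j+b_j(|\zeta_j|^2-y_j^2)^{1/2}\big).$$
Restrict to $y_l=-y_j=y$, the other $y$'s being zero. The terms of order $1$, $2$ and $4$ in $y$ give
$$
a_l=a_j,\qquad\frac{b_l}{|\zeta_l|}+\frac{b_j}{|\zeta_j|}=0,\qquad\frac{b_l}{|\zeta_l|^3}+\frac{b_j}{|\zeta_j|^3}=0 .
$$
If $|I|\ge3$, the second relation, written for three pairs, forces all $b_j$ to vanish. If $|I|=2$, the last two relations do. Thus $e^{ih_j}=1+a\zeta_j$ for a single real number $a$. From $|1+a\zeta_j|=|1+\zeta_j|=1$ we get $a\in\{0,1\}$, that is, $h\in\{0,g\}$.

\smallskip
Since $g_1\ne\pi$, the function $\sin k_1+\sin(k_1+g_1)=2\cos(g_1/2)\sin(k_1+g_1/2)$ does not vanish identically on $\Bc$ either. By analyticity, there is $k^0\in\Bc$ at which it is nonzero, together with all the $\Phi_h$ for $h\in S^\perp\setminus\{0,g\}$. If it is negative there, we apply the map $k\mapsto-k-g$, which changes its sign and preserves the other two properties.
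\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmeas}]
For $k$ uniformly distributed, $\Phi_h$ is a sum of independent variables $|e^{ih_j}-1|\cos\vartheta_j$, with $\vartheta_j$ uniform. If only one of them is nonzero, the probability that $|\Phi_h|\le\delta/2$ is $O(\delta)$.

Otherwise, condition on all but two nonzero terms. Their densities satisfy $\|\cdot\|_{L^p}^p\le C/(2-p)$ for $1\le p<2$. Take $r=\log(1/\delta)$ and $2/p=1+1/r$. By Young's inequality, the density of their sum has $L^r$ norm at most $C(r+1)^{1+1/r}\le Cr$. By H\"older's inequality, an interval of length $\delta$ then has probability at most $Cr\delta^{1-1/r}=Ce\,\delta\log(1/\delta)$.
\end{proof}

\end{document}
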